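\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic,algorithm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\diag}{diag}

\title{Quasi-linear and stable inversion of the\\ Bernstein mass matrix on simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the solution of linear systems with the Bernstein mass matrix of
degree $n$ on the $d$-simplex, as required by explicit discontinuous Galerkin
methods. For $d\ge2$, the fastest known algorithms take $\cO(n^{d+1})$
operations. We lower this to $\cO(n^d\log n)$. In terms of the order $N$ of the
matrix, the cost is $\cO(N\log N)$, start-up included, with a constant
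independent of both $n$ and $d$. We also give a quasi-linear algorithm that is
provably stable in floating point. For any tolerance $\epsilon$, after a
polynomial-time start-up, it attains backward error $\cO(\epsilon)$ with
$\cO(N\log N\log^3(n+1))$ operations on numbers of
$\cO(\log((n+d)/\epsilon))$ bits. Its bit complexity is therefore within
logarithmic factors of the size of the answer. As an application, the whole
function evaluation in a discontinuous Galerkin time step takes
$\cO(n^d\log^2n)$ arithmetic operations per cell, even for nonlinear fluxes.
\end{abstract}

\section{Introduction}
The Bernstein basis brings to simplices much of the algorithmic structure that
tensor products give to cubes. Kirby~\cite{kirby11} and Ainsworth, Andriamaro
and Davydov~\cite{aad} showed that element operators of degree $n$ in $d$
dimensions can be applied in $\cO(n^{d+1})$ operations. In discontinuous
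Galerkin (DG) methods for a conservation law
\begin{equation}\label{eq:law}
u_t+\nabla\cdot F(u)=0,
\end{equation}
one also needs the inverse of the element mass matrix $M$, which is dense and
has order $N=\binom{n+d}{d}$. The main theorem of Kirby~\cite{kirby15} is that
a block $LDL^T$ factorization applies $M^{-1}$ in $\cO(n^{d+1})$ operations as
well. That paper also computes the condition number $\kappa=\binom{2n+d}{n}$
and asks for a fast method of higher accuracy.

The count $\cO(n^{d+1})$ matches sum factorization, but it exceeds the number
of unknowns by a factor of $n$. Later work has closed this gap in special
cases. Chan and Warburton~\cite{cw} reach $\cO(n^d)$ for linear waves in
piecewise constant media through a strong formulation, in which $M^{-1}$ is
never applied to a general vector. For variable media, Guo and Chan~\cite{gc}
express $L^2$ projection through degree elevation, at a cost of
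$\cO(n^{d+1})$. For $d=1$, Allen and Kirby~\cite{ak} give an $\cO(n\log n)$
inversion formula, which they find to be very unstable, and an accurate
spectral method costing $\cO(n^2)$. To our knowledge, the bound
of~\cite{kirby15} has not been improved for any $d\ge2$, and no stable
quasi-linear algorithm has been given even for $d=1$.

There are two families of fast algorithms for orthogonal polynomials on which
one might draw. Algebraic methods, such as those of Bostan, Salvy and
Schost~\cite{bss}, are exact but pass through ill-conditioned bases. Analytic
methods, such as those of Gu and Eisenstat~\cite{ge}, Tygert~\cite{tygert}
and, for two-dimensional expansions, Slevinsky~\cite{slevinsky}, use the fast
multipole method~\cite{gr}. They are accurate, but their operation counts carry
a factor $\log(1/\epsilon)$ for a tolerance $\epsilon$. This factor matters
here. Since $\kappa$ grows like $4^n$, an accurate solution in general requires
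$\log(1/\epsilon)$ to grow like $n$, which cancels the gain.

In this paper, we remove the extra power of $n$ in every dimension, both in
exact arithmetic and in floating point. We write the eigenvector matrix of $M$
as a product of $d$ orthogonal matrices, each acting along parallel lines of
the index lattice. Applying the one-dimensional blocks algebraically gives
$M^{-1}$ in $\cO(N\log N)$ operations, uniformly in $n$ and $d$
(Theorem~\ref{thm:exact}). We then combine the algebraic and analytic
approaches to get a backward stable algorithm whose operation count is
quasi-linear \emph{uniformly in the tolerance} (Theorem~\ref{thm:stable}). Its
error in $L^2$ is governed by $\sqrt\kappa$ instead of $\kappa$. We indicate
the origin of each classical ingredient as we use it, and prove it in the form
we need.

\section{Discontinuous Galerkin methods}
Let the domain of~\eqref{eq:law} be divided into affine simplices. A DG method
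looks for a function $u_h$, polynomial of degree at most $n$ on each cell $T$,
such that
\begin{equation}\label{eq:dg}
(u_{h,t},v)_T-(F(u_h),\nabla v)_T
+\langle\hat F\cdot\mathbf n,v\rangle_{\partial T}=0
\end{equation}
for every cell and every polynomial $v$ of degree at most $n$. Here $\mathbf n$
is the outward normal, and the numerical flux $\hat F$ depends on the traces of
$u_h$ from both sides. We assume that one pointwise evaluation of $F$ or
$\hat F$ costs $\cO(1)$.

Choosing a basis turns~\eqref{eq:dg} into
$\mathrm u_t=-\mathrm M^{-1}\mathrm F(\mathrm u)$, and each stage of an
explicit time integrator evaluates this right-hand side once. The matrix
$\mathrm M$ is block diagonal, and its blocks are scalar multiples of one
reference matrix $M$. Any start-up work for $M$ is thus shared by all cells and
time steps.

\section{Bernstein polynomials and fast polynomial arithmetic}

\subsection{Notation}
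Throughout, $n,d\ge1$. Let $b_0,\dots,b_d$ be the barycentric coordinates of
the unit right simplex $\hat T\subset\mathbb R^d$. Let $\cI$ be the set of
multiindices $\alpha=(\alpha_0,\dots,\alpha_d)$ with $|\alpha|=n$. It has
$N=\binom{n+d}{d}\ge n+d$ elements. The Bernstein polynomials and their mass
matrix are
\[
B^n_\alpha=\frac{n!}{\alpha!}\,\mathbf b^\alpha,\qquad
M_{\alpha\beta}=\int_{\hat T}B^n_\alpha B^n_\beta\,dx,\qquad
\alpha,\beta\in\cI .
\]
We write $\|\cdot\|$ for the Euclidean norm and its operator norm. The norm
$\|x\|_M=\|M^{1/2}x\|$ is the $L^2$ norm of the polynomial with coefficients
$x$. Logarithms are to base two, and $1/i!=0$ for negative integers $i$.

As in~\cite{kirby15}, we count arithmetic operations on scalars and not index
manipulation. We allow complex scalars and square roots. Implied constants are
absolute unless we say that $d$ is fixed.

\subsection{Basic algorithms}\label{sec:basic}
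We need two standard fast algorithms, together with bounds on their rounding
errors. Both are conveniently described as \emph{linear circuits}. Such a
circuit is a directed acyclic graph with a constant on each edge. Input nodes
have no incoming edges and output nodes have no outgoing edges. Each node other
than an input holds the sum, over its incoming edges, of the constant times the
value at the tail. The circuit computes the matrix $A$ for which $A_{ij}$ is
the sum, over paths from input $j$ to output $i$, of the product of the
constants on the path.

The \emph{size} $S$ of a circuit is its number of edges, so running it takes at
most $2S$ operations. Replacing each constant $c$ by $\max(1,|c|)$ gives a
nonnegative matrix $\bar A$, and we call $G=\|\bar A\|$ the \emph{growth}.
Reversing the edges gives a circuit for $A^T$ with the same size and growth.
When circuits are combined into a product, a sum or a direct sum, the sizes
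add, and the growth is at most the product, the sum or the maximum of the
growths, respectively.

We use the usual model of floating-point arithmetic, without overflow or
underflow. Each complex addition or multiplication has relative error at most
$\epsilon_0$, which requires $\log(1/\epsilon_0)+\cO(1)$
bits~\cite[\S3.6]{higham}. Each constant $c$ is stored with error at most
$\epsilon_0\max(1,|c|)$. The computed output $\hat z$ for an input $v$ is then
again a sum over paths, and each path meets at most $S$ stored constants, $S$
multiplications and $S$ additions. Hence
$|\hat z-Av|\le((1+\epsilon_0)^{3S}-1)\bar A|v|$ componentwise, and
\begin{equation}\label{eq:round}
\|\hat z-Av\|\le6S\epsilon_0G\|v\|\qquad\text{if }3S\epsilon_0\le1 .
\end{equation}

First, take a Toeplitz matrix with at most $m$ rows and columns, and suppose
that the moduli of the values on its diagonals sum to at most $H$, where
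$H\ge1$. Embed it in a circulant whose order is a power of two less than $4m$,
and apply that by two radix-two FFTs and a scaling. An FFT has exactly one path
from each input to each output, with constants of modulus one, and the scaling
factors are bounded by $H$. This gives a circuit with
\begin{equation}\label{eq:toep}
S=\cO(m\log2m),\qquad G\le4m^2H .
\end{equation}
Multiplication by a fixed polynomial is a special case.

Second, for nodes $\eta_1,\dots,\eta_\sigma$, let $V_q(\eta)$ be the
$\sigma\times q$ Vandermonde matrix with entries $\eta_j^k$, $0\le k<q$. We use
the transposed form of fast multipoint evaluation, as in~\cite{bls}. The
entries of $V_q(\eta)^Tv$ are the first $q$ Taylor coefficients of
\begin{equation}\label{eq:frac}
\sum_{j=1}^\sigma\frac{v_j}{1-\eta_jz}=\frac{f(z)}{\omega(z)},\qquad
\omega(z)=\prod_{j=1}^\sigma(1-\eta_jz),\qquad\deg f<\sigma .
\end{equation}
Suppose that $\sigma\le q$. Splitting the nodes into halves gives
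$f=f_1\omega_2+f_2\omega_1$, where $\omega_1$ and $\omega_2$ do not depend on
$v$. We compute $f$ by this recursion and then multiply by $1/\omega$ modulo
$z^q$. By~\eqref{eq:toep}, the size is $\cO(q\log^22q)$.

Now suppose also that all $|\eta_j|\le1$. The moduli of the coefficients of a
denominator with $m$ nodes sum to at most $2^m$, so a step that merges two
groups into one of $m$ nodes has growth at most $8m^22^m=2^{\cO(m)}$. Group
sizes decrease geometrically down the recursion, so the product of these bounds
over the levels is $2^{\cO(q)}$. The coefficients of $1/\omega$ are dominated
by those of $(1-z)^{-q}$, the first $q$ of which sum to at most $4^q$. The last
step therefore has growth $2^{\cO(q)}$ too. If $\sigma>q$, we add the results
for $\lceil\sigma/q\rceil$ groups of at most $q$ nodes. This proves:

\begin{lemma}\label{lem:vand}
The matrix $V_q(\eta)$ and its transpose have circuits of size
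$\cO((\sigma+q)\log^22q)$. If all $|\eta_j|\le1$, their growth is at most
$\sigma\,2^{\cO(q)}$.
\end{lemma}

\subsection{Application to the flux terms}\label{sec:flux}
In this subsection $d$ is fixed, $n\ge2$, and arithmetic is exact. Suppose the
integrals in~\eqref{eq:dg} are computed by Stroud conical rules with $\nu$
points in each direction, where $n<\nu=\cO(n)$. These points form a tensor grid
in the Duffy coordinates $t\in(0,1)^d$, in which~\cite{aad}
\[
B^n_\alpha=\prod_{k=1}^d
B^{\,n-\alpha_0-\dots-\alpha_{k-2}}_{\alpha_{k-1}}(t_k),\qquad
B^r_j(t)=(1-t)^r\Big(\frac t{1-t}\Big)^j\binom rj .
\]
To evaluate $u_h$ on the grid, we sum over $\alpha_{d-1}$, then over
$\alpha_{d-2}$, and so on. Each of these $d$ passes evaluates at most
$\nu^{d-1}$ univariate polynomials of degree at most $n$ at $\nu$ points. By
the second formula, each such evaluation is a Vandermonde product between two
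diagonal scalings. Lemma~\ref{lem:vand} thus gives all the values in
$\cO(n^d\log^2n)$ operations. The transposed circuit computes moments against
the Bernstein basis from weighted values at the same cost.

Since $\nabla B^n_\alpha$ is a combination of at most $d+1$ Bernstein
polynomials of degree $n-1$, the volume term in~\eqref{eq:dg} costs
$\cO(n^d\log^2n)$. The nonzero traces of the basis on a facet form the
Bernstein basis of that facet, so the boundary term costs
$\cO(n^{d-1}\log^2n)$.

If $F$ is a fixed polynomial, the volume term needs no quadrature. Using
$\sum b_i=1$, we write $F(u_h)$ as a homogeneous polynomial of degree $\cO(n)$
in $\mathbf b$, which takes a bounded number of $d$-dimensional convolutions.
Because $\int_{\hat T}\mathbf b^\gamma\,dx=\gamma!/(|\gamma|+d)!$, its moments
are, up to scaling, a correlation of its coefficients with the array $\gamma!$.
With the FFT, the cost is $\cO(n^d\log n)$. In either case, an $\cO(n^{d+1})$
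mass inversion would dominate the time step.

\section{The Bernstein mass matrix}
The eigenvectors of $M$ are the Bernstein coefficients of orthogonal
polynomials on the simplex~\cite{derriennic,kirby15}. These coefficients are
known to be values of multivariate Hahn polynomials~\cite{waldron}, for which
Karlin and McGregor~\cite{km} gave a product formula. We first derive a matrix
form of these facts, normalized so that every factor is orthogonal, and then
turn it into an algorithm.

\subsection{The one-dimensional blocks}
Fix integers $r,a\ge0$, and let $(f,g)_a=\int_0^1fg\,(1-t)^a\,dt$. The shifted
Jacobi polynomials
\begin{equation}\label{eq:jacobi}
p^a_m(t)=\sqrt{2m+a+1}\,\frac{m!}{(m+a)!}\sum_{l=0}^m(-1)^l
\frac{(2l+a)!}{(l!)^2}\binom{m+l+a}{m-l}t^l
\end{equation}
equal $\sqrt{2m+a+1}\,P^{(0,a)}_m(1-2t)$. They are orthonormal for
$(\cdot,\cdot)_a$ and satisfy~\cite[Ch.~IV]{szego}
\begin{equation}\label{eq:ode}
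\mathcal Lp^a_m=m(m+a+1)p^a_m,\qquad
\mathcal Lf=-(1-t)^{-a}\big(t(1-t)^{a+1}f'\big)' .
\end{equation}
We introduce scaled monomials and homogeneous Jacobi polynomials by
\[
\pi^a_j(s)=\frac{s^j}{\sqrt{j!\,(j+a)!}},\qquad
R^a_m(s,t)=(s+t)^mp^a_m\Big(\frac t{s+t}\Big),
\]
and define a matrix $U=U^{r,a}$ of order $r+1$ by expanding homogeneous
polynomials of degree $r$:
\begin{equation}\label{eq:Udef}
\pi^{a+2m+1}_{r-m}(s+t)\,R^a_m(s,t)
=\sum_{j=0}^rU_{jm}\,\pi^a_{r-j}(s)\,\pi^0_j(t),\qquad0\le m\le r .
\end{equation}
For $s=1-t$ this reads
\begin{equation}\label{eq:Udef2}
\sqrt{\mu_m}\,p^a_m=\sum_{j=0}^rU_{jm}g_j,
\end{equation}
where
\[
\mu_m=\frac1{(r-m)!\,(r+m+a+1)!},\qquad
g_j(t)=\frac{t^j(1-t)^{r-j}}{j!\sqrt{(r-j)!\,(r-j+a)!}} .
\]

To see that $U$ is orthogonal, we follow Derriennic's treatment of the
Bernstein--Durrmeyer operator~\cite{derriennic}. The operator
$\mathcal Df=\sum_j(f,g_j)_a\,g_j$ is self-adjoint on polynomials of degree at
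most $r$, and its matrix in the basis $\{g_j\}$ is their Gram matrix $\Gamma$.
The beta integral gives
\[
\mathcal Dt^m=\frac1{(r+m+a+1)!}\sum_{j=0}^r\frac{(j+m)!}{j!}\,
\frac{t^j(1-t)^{r-j}}{j!\,(r-j)!} .
\]
The factor $(j+m)!/j!$ is a monic polynomial of degree $m$ in $j$. With
$j(j-1)\cdots(j-l+1)$ in its place, the sum would be $t^l/(r-l)!$. So
$\mathcal Dt^m$ is $\mu_mt^m$ plus terms of lower degree. In the orthonormal
basis $\{p^a_m\}$, then, $\mathcal D$ is both triangular and symmetric, and
$\mathcal Dp^a_m=\mu_mp^a_m$. This says that $\Gamma U=U\diag(\mu_m)$. On the
other hand, \eqref{eq:Udef2} gives $U^T\Gamma U=\diag(\mu_m)$. Hence $U^TU=I$.

Next, with $i=r-j$ and $s=1-t$, differentiation gives
\[
\mathcal L(t^js^i)=-j^2t^{j-1}s^{i+1}
+\big[j(i+a+1)+i(j+1)\big]t^js^i-i(i+a)t^{j+1}s^{i-1}.
\]
The matrix $J^{r,a}$ of $\mathcal L$ in the basis $\{g_j\}$ is therefore
symmetric and tridiagonal, with
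\begin{equation}\label{eq:J}
J^{r,a}_{jj}=j(r-j+a+1)+(j+1)(r-j),\qquad
J^{r,a}_{j,j+1}=-(j+1)\sqrt{(r-j)(r-j+a)} .
\end{equation}
Together with~\eqref{eq:ode} and~\eqref{eq:Udef2}, we have shown:

\begin{lemma}\label{lem:U}
The matrix $U^{r,a}$ is orthogonal, and its column $m$ is an eigenvector of
$J^{r,a}$ with eigenvalue $m(m+a+1)$.
\end{lemma}

Since $p^a_m(0)>0$, the first row of $U^{r,a}$ is positive. In particular,
$U^{0,a}=1$.

\subsection{Factoring the eigenvector matrix}
Put $s_k=b_0+\dots+b_k$, so that $s_d=1$. For $\gamma\in\cI$ and
$1\le k\le d+1$, put
\[
a_k=a_k(\gamma)=k-1+2(\gamma_1+\dots+\gamma_{k-1}).
\]
We pass from the Bernstein basis to an orthogonal one through the families
\[
\phi^k_\gamma=n!\;\pi^{a_{k+1}}_{\gamma_0}(s_k)
\prod_{l=1}^kR^{a_l}_{\gamma_l}(s_{l-1},b_l)
\prod_{l=k+1}^d\pi^0_{\gamma_l}(b_l),\qquad\gamma\in\cI,\quad0\le k\le d .
\]
Since $a_1=0$ and $\pi^0_j(s)=s^j/j!$, the first family is
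$\phi^0_\gamma=B^n_\gamma$.

For $1\le k\le d$, a \emph{$k$-line} is a subset of $\cI$ obtained by fixing
every entry except $\gamma_0$ and $\gamma_k$. The $k$-lines partition $\cI$. On
each of them, $r=\gamma_0+\gamma_k$ and $a=a_k$ are constant, and we number the
$r+1$ points by $\gamma_k$. Note that $a_{k+1}=a+2\gamma_k+1$. Apart from a
single factor common to both families and to the whole line,
$\phi^{k-1}_\gamma$ and $\phi^k_\gamma$ are respectively
\[
\pi^a_{r-\gamma_k}(s_{k-1})\,\pi^0_{\gamma_k}(b_k)\qquad\text{and}\qquad
\pi^{a+2\gamma_k+1}_{r-\gamma_k}(s_{k-1}+b_k)\,R^a_{\gamma_k}(s_{k-1},b_k).
\]
These are exactly the polynomials related by~\eqref{eq:Udef}. Let $Q_k$ be the
direct sum of the matrices $U^{r,a}$ over the $k$-lines. Then $Q_k$ is
orthogonal and
$\phi^k_\gamma=\sum_\alpha(Q_k)_{\alpha\gamma}\phi^{k-1}_\alpha$. So the
columns of $Q=Q_1\cdots Q_d$ hold the Bernstein coefficients of the
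$\phi^d_\gamma$, and $Q^TMQ$ is their Gram matrix.

Because $a_{d+1}=d+2(n-\gamma_0)$, we have
$\phi^d_\gamma=\sqrt{\lambda_{n-\gamma_0}}\,\psi_\gamma$, where
\begin{equation}\label{eq:lambda}
\lambda_i=\frac{(n!)^2}{(n-i)!\,(n+i+d)!},\qquad
\psi_\gamma=\prod_{l=1}^dR^{a_l}_{\gamma_l}(s_{l-1},b_l).
\end{equation}
The $\psi_\gamma$ are the usual orthonormal polynomials in collapsed
coordinates~\cite{dubiner}. Indeed, in the coordinates $t_l=b_l/s_l\in[0,1]$ we
have $s_k=\prod_{l>k}(1-t_l)$, and so
\[
dx=\prod_{l=1}^d(1-t_l)^{l-1}dt_l,\qquad
\psi_\gamma=\prod_{l=1}^d(1-t_l)^{\gamma_1+\dots+\gamma_{l-1}}
p^{a_l}_{\gamma_l}(t_l).
\]
The integral of $\psi_\gamma\psi_{\gamma'}$ splits into $d$ factors. If
$l\ge1$ is the first position at which $\gamma$ and $\gamma'$ differ, factor
$l$ is $(p^{a_l}_{\gamma_l},p^{a_l}_{\gamma'_l})_{a_l}=0$. If $\gamma=\gamma'$,
every factor is one. We arrive at:

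\begin{theorem}\label{thm:factor}
With $\Lambda=\diag(\lambda_{n-\gamma_0})_{\gamma\in\cI}$, the Bernstein mass
matrix is
\[
M=Q_1\cdots Q_d\,\Lambda\,Q_d^T\cdots Q_1^T,
\]
where $Q_k$ is the direct sum of the orthogonal matrices $U^{r,a}$ over the
$k$-lines.
\end{theorem}

This recovers the spectrum found in~\cite{kirby15}. The formula printed in the
arXiv version has an extra factor $(n+d)!$, which cancels from
$\kappa=\lambda_0/\lambda_n$. The resulting solver is Algorithm~\ref{alg:solve}.

\begin{algorithm}[ht]
\caption{Solving $Mx=y$ by orthogonal sweeps}\label{alg:solve}
\begin{algorithmic}
\REQUIRE A vector $y$ indexed by $\cI$
\ENSURE $y$ is replaced by $M^{-1}y$
\FOR{$k=1,\dots,d$}
\STATE On each $k$-line, multiply the entries of $y$ by $(U^{r,a})^T$
\ENDFOR
\STATE $y_\gamma\gets y_\gamma/\lambda_{n-\gamma_0}$ for each $\gamma\in\cI$
\FOR{$k=d,\dots,1$}
\STATE On each $k$-line, multiply the entries of $y$ by $U^{r,a}$
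\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Toeplitz structure and a quasi-linear algorithm}\label{sec:exact}
With dense blocks, Algorithm~\ref{alg:solve} costs $\cO(n^{d+1})$ for fixed
$d$. To do better, we factor the blocks in turn. What follows is an explicit
version of the conversion from Jacobi polynomials to monomials in~\cite{bss},
written so that the cost is visibly independent of $a$.

Substitute $t^l=\sum_j\binom{r-l}{j-l}t^j(1-t)^{r-j}$ into~\eqref{eq:jacobi}
and compare with~\eqref{eq:Udef2}. The result is
\begin{equation}\label{eq:UK}
U^{r,a}=D_1ZD_2K^TD_3,\qquad Z_{jl}=\frac1{(j-l)!},\qquad
K_{ml}=\binom{m+l+a}{m-l},
\end{equation}
where $D_1$, $D_2$ and $D_3$ are diagonal, with respective entries
\[
j!\sqrt{\frac{(r-j+a)!}{(r-j)!}},\qquad
(-1)^l\frac{(r-l)!\,(2l+a)!}{(l!)^2},\qquad
\frac{m!\sqrt{(2m+a+1)\mu_m}}{(m+a)!} .
\]
The matrix $Z$ is Toeplitz. For $K$, Vandermonde's identity gives
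$K_{ml}=\sum_i\binom{m+a}{m-i}\binom l{i-l}$. Moreover, $\binom l{i-l}$ is the
coefficient of $z^i$ in $(z^2+z)^l=((z+\frac12)^2-\frac14)^l$. Expanding twice
by the binomial theorem,
\begin{equation}\label{eq:K}
K_{ml}=\sum_{i,k=0}^r(m+a)!\left[\frac1{(m-i)!}\right]\frac1{(i+a)!\,i!}
\left[\frac{2^{i-2k}}{(2k-i)!}\right]\frac{(2k)!}{k!}
\left[\frac{(-1/4)^{l-k}}{(l-k)!}\right]l! .
\end{equation}
The first and third brackets are Toeplitz matrices. The second consists of the
even columns of an $(r+1)\times(2r+1)$ Toeplitz matrix. The other factors are
diagonal. So $U^{r,a}$ and its transpose can each be applied by four Toeplitz
products and some scalings.

On a $k$-line, $2r+a+1\le2n+k\le2n+d$. A table of factorials up to $(2n+d)!$
therefore gives all the entries in~\eqref{eq:UK} and~\eqref{eq:K} in $\cO(r+1)$
operations per line. This table, the eigenvalues and the roots of unity for the
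FFTs (from the half-angle formulas) cost $\cO(n+d)=\cO(N)$ in all. A line with
$r=0$ requires no work. Hence every line costs $\cO((r+1)\log(r+1))$, including
the preparation of its constants.

It remains to add over the lines. By symmetry, the mean of $\gamma_0+\gamma_k$
over $\cI$ is $2n/(d+1)$. Concavity of the logarithm gives
\[
\sum_{k\text{-lines}}(r+1)\log(r+1)=\sum_{\gamma\in\cI}\log(1+\gamma_0+\gamma_k)
\le N\log\Big(1+\frac{2n}{d+1}\Big)\le2N\log\Big(1+\frac nd\Big).
\]
Since $N=\prod_{i=1}^d(1+n/i)\ge(1+n/d)^d$, it follows that
\begin{equation}\label{eq:count}
\sum_{k=1}^d\ \sum_{k\text{-lines}}(r+1)\log(r+1)\le2N\log N .
\end{equation}
This proves our first main result.

\begin{theorem}\label{thm:exact}
For all $n,d\ge1$, Algorithm~\ref{alg:solve} with the
factorizations~\eqref{eq:UK} and~\eqref{eq:K} computes $M^{-1}y$ exactly in
$\cO(N\log N)$ operations, start-up included. The implied constant is absolute.
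For fixed $d$, the cost is $\cO(n^d\log n)$.
\end{theorem}

Combining this with Section~\ref{sec:flux} gives:

\begin{corollary}
For fixed $d$, once the constants for the reference cell are stored, the DG
function evaluation $\mathrm M^{-1}\mathrm F(\mathrm u)$ takes
$\cO(n^d\log^2n)$ operations per cell with Stroud quadrature. If $F$ is a
polynomial, it takes $\cO(n^d\log n)$ with the volume term integrated exactly.
\end{corollary}

The matrix $\Lambda^{1/2}Q^T$ converts Bernstein coefficients to coefficients
in the basis $\{\psi_\gamma\}$, where projection to a lower degree is a
truncation. The $L^2$ projection from degree $\cO(n)$ to degree $n$ used
in~\cite{gc} therefore also costs only $\cO(n^d\log n)$.

For fixed $d$, the solver consists of $\cO(n^{d-1})$ convolutions of length
$\cO(n)$ and $\cO(n^d)$ further operations, so it inherits any improvement in
convolution. A recent preprint~\cite{dft} announces a discrete Fourier
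transform using $\cO(n(\log n)^{1-10^{-13}})$ exact complex operations.
Granting that result, the cost in Theorem~\ref{thm:exact} becomes
$\cO(n^d(\log n)^{1-10^{-13}})$. Nothing else here depends on it.

\section{Mass inversion in floating point}
The factors in~\eqref{eq:UK} and~\eqref{eq:K} are exponentially badly scaled,
and we expect them to share the instability observed in~\cite{ak}.
Theorem~\ref{thm:factor} itself involves only orthogonal and diagonal matrices,
so it is enough to find a stable way to apply $U^{r,a}$.

We use the divide-and-conquer factorization of tridiagonal eigenvector
matrices~\cite{cuppen,ge}, as Tygert~\cite{tygert} does, with multipole
expansions for the factors. The expansions are handled by fast polynomial
arithmetic, an idea of Pan, Reif and Tate~\cite{prt}. As in Moroz's work on
multipoint evaluation~\cite{moroz}, we use that arithmetic only at degrees
bounded by the number of bits wanted. Its exponential growth then lengthens the
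words by just a constant factor.

\subsection{Recursive structure of the blocks}
Fix $r\ge1$ and $a\ge0$, and put $\ell=r+1$ and $J=J^{r,a}/(a+2)$. By
Lemma~\ref{lem:U}, the eigenvalues of $J$ lie in $[0,\ell^2)$ and are at least
one apart. For a set $I\subset\{0,\dots,r\}$ of consecutive indices, let $J_I$
be the corresponding principal submatrix. Its eigenvalues also lie in
$[0,\ell^2)$. Its off-diagonal entries are nonzero, so its eigenvalues are
simple and its eigenvectors have nonzero first entries. Let $U_I$ be its
orthogonal eigenvector matrix, with eigenvalues in increasing order and first
row positive. For the full index set, $U_I=U^{r,a}$.

We claim that an interval $[k,k+1)$ contains at most four eigenvalues of $J_I$.
If it contained five, the span of their eigenvectors would include a
three-dimensional space of vectors vanishing at both ends of $I$. Extend these
by zero. Then $J$ acts on them as $J_I$ does, so they satisfy
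$\|(J-k-\frac12)v\|\le\frac12\|v\|$. By the minimax principle, $J$ would have
three eigenvalues in $[k,k+1]$, which is impossible.

If $|I|\ge2$, split $I$ after an index $\tau$ into parts $I'$ and $I''$ whose
sizes differ by at most one. Put $U'=U_{I'}\oplus U_{I''}$, and define the
orthogonal matrix $W_I$ by
\begin{equation}\label{eq:split}
U_I=U'W_I .
\end{equation}
Repeating this down to single indices writes $U^{r,a}$ as a product of
$\lceil\log\ell\rceil$ \emph{stages}. Each stage is a direct sum of ones and of
matrices $W_I$ with disjoint index sets.

Let $\theta_j$ be the eigenvalues of $J_I$, and $\theta'_i$ those of
$J_{I'}\oplus J_{I''}$, in the order of the columns of $U_I$ and $U'$. The two
matrices differ only by the entry $\beta=J_{\tau,\tau+1}$ and its mirror image,
and $|\beta|\le\|J\|<\ell^2$. Multiplying their difference by $U'^T$ on the
left and by $U_I$ on the right gives
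\begin{equation}\label{eq:cauchy}
(\theta_j-\theta'_i)(W_I)_{ij}
=\beta\big[U'_{\tau,i}(U_I)_{\tau+1,j}+U'_{\tau+1,i}(U_I)_{\tau,j}\big].
\end{equation}
Call a pair $(i,j)$ \emph{near} if $\lfloor\theta'_i\rfloor$ and
$\lfloor\theta_j\rfloor$ differ by at most one, and \emph{far} otherwise. Let
$C_{ij}=1/(\theta'_i-\theta_j)$ for far pairs and $C_{ij}=0$ for near ones.
Then~\eqref{eq:cauchy} gives
\begin{equation}\label{eq:W}
W_I=W_{\rm near}-\beta\,(\Delta_1C\Delta_2+\Delta_3C\Delta_4),
\end{equation}
where the $\Delta_i$ are diagonal with entries in $[-1,1]$, and $W_{\rm near}$
holds the near entries of $W_I$. These also lie in $[-1,1]$, and by the claim
there are at most twelve in each row. We simply store them, so that we never
divide by a small difference of eigenvalues.

\subsection{Applying the Cauchy matrix}
Given $0<\delta<1$, set $P=\lceil\log(4\ell^3/\delta)\rceil$. For a far pair,
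let $h$ be the largest power of two for which $\lfloor\theta'_i/h\rfloor$ and
$\lfloor\theta_j/h\rfloor$ differ by at least two. Then $1\le h<\ell^2$. The
two eigenvalues lie in dyadic intervals $X$ and $Y$ of length $h$ that are
separated by a gap of at least $h$, but whose parent intervals are adjacent.
Conversely, every pair with $\theta'_i\in X$ and $\theta_j\in Y$ is far and has
this same $h$. The far pairs are thus partitioned into rectangular blocks. For
each $h$, a row or column meets at most three blocks. If a nonempty block has
$\rho$ rows and $\sigma$ columns, we conclude that
\begin{equation}\label{eq:blocks}
\sum_{\rm blocks}(\rho+\sigma)=\cO(|I|\log\ell).
\end{equation}

Consider one block, and let $c$ be the midpoint of $Y$. Its entries are
\[
\frac1{\theta'_i-\theta_j}=\frac1{\theta'_i-c}\cdot\frac1{1-\xi_i\eta_j},\qquad
\xi_i=\frac h{2(\theta'_i-c)},\qquad\eta_j=\frac{2(\theta_j-c)}h .
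\]
Here $|\theta'_i-c|\ge3h/2$, so $|\xi_i|\le1/3$, while $|\eta_j|\le1$ and
$|\theta'_i-\theta_j|\ge1$.

If $\sigma>P$, we truncate the geometric series and replace the block by
\begin{equation}\label{eq:large}
\diag\Big(\frac1{\theta'_i-c}\Big)V_P(\xi)V_P(\eta)^T .
\end{equation}
Each entry changes by $|\xi_i\eta_j|^P/|\theta'_i-\theta_j|\le3^{-P}$.

If $\sigma\le P$, we apply the block exactly. Let $Z_\omega$ be the Toeplitz
matrix of multiplication by $\omega(z)=\prod_j(1-\eta_jz)$ modulo $z^\sigma$.
The numerator $f$ in~\eqref{eq:frac} has coefficient vector
$Z_\omega V_\sigma(\eta)^Tv$. Evaluating $f/\omega$ at the $\xi_i$ shows that
the block equals
\begin{equation}\label{eq:small}
\diag\Big(\frac1{(\theta'_i-c)\,\omega(\xi_i)}\Big)
V_\sigma(\xi)\,Z_\omega\,V_\sigma(\eta)^T .
\end{equation}
Here $|\omega(\xi_i)|\ge(2/3)^\sigma$, and~\eqref{eq:toep} applies to
$Z_\omega$ with $H=2^\sigma$.

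In both cases the Vandermonde matrices have $q=\min(\sigma,P)$ columns. Since
$q\le\sigma\le\ell$, Lemma~\ref{lem:vand} gives the block a circuit of size
$\cO((\rho+\sigma)\log^2\ell)$, whatever the value of $P$. Since $q\le P$ and
$\ell\le2^P$, its growth is $2^{\cO(P)}$.

We add these circuits and insert the sum for $C$ in~\eqref{eq:W}.
By~\eqref{eq:blocks}, the resulting circuit has size $S=\cO(|I|\log^3\ell)$.
The number of blocks, $|\beta|$ and the growth of the direct circuit for
$W_{\rm near}$ are all polynomial in $\ell$, so the growth is still
$G=2^{\cO(P)}$. The circuit computes a matrix $\widetilde W$ with
\[
\|\widetilde W-W_I\|\le2|\beta|\,\ell\,3^{-P}\le2\ell^33^{-P}\le\delta/2 .
\]
Finally, $S=2^{\cO(P)}$ and $2^{-P}\le\delta/2$. For a sufficiently large
absolute constant $c_0$, the choice $\epsilon_0\le2^{-c_0P}$ therefore makes
the rounding error in~\eqref{eq:round} at most $\delta\|v\|/2$. Taking the real
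part of the output does not increase the total error, and the reversed circuit
handles $W_I^T$. We have proved:

\begin{lemma}\label{lem:W}
Given stored constants, $W_I$ and $W_I^T$ can be applied to a real
floating-point vector $v$ with error at most $\delta\|v\|$, using
$\cO(|I|\log^3\ell)$ operations at a precision of $\cO(\log(\ell/\delta))$
bits.
\end{lemma}

\subsection{Cost and accuracy of the solver}
Let $0<\epsilon\le1/4$ and $w=\log((n+d)/\epsilon)$. We run
Algorithm~\ref{alg:solve}, applying each block stage by stage through
Lemma~\ref{lem:W} with $\delta=\epsilon/(8dn)$. A precision of $\cO(w)$ bits
serves for all the blocks, and we take it high enough that
$3\epsilon_0\le\epsilon/4$. A line with $\ell\le n+1$ points costs
$\cO(\ell\log^4\ell)$. By~\eqref{eq:count}, the total is
$\cO(N\log N\log^3(n+1))$.

Suppose that $k$ orthogonal matrices are applied in succession, each with error
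at most $\delta$ times the norm of its input. By induction, the final error is
at most $(1+\delta)^k-1$ times the norm of the first input. A bound of the form
$\delta\|v\|$ also passes to direct sums. Now $Q$ and $Q^T$ each have at most
$d\lceil\log(n+1)\rceil\le dn$ stages, and
$(1+\delta)^{dn}-1\le e^{\epsilon/8}-1\le\epsilon/4$.

The first loop of the algorithm therefore returns $Q^T\tilde y$ for some
$\tilde y$ with $\|\tilde y-y\|\le\frac\epsilon4\|y\|$. Put
$z=\Lambda^{-1}Q^T\tilde y$, so that $Qz=M^{-1}\tilde y$. The scaling step
multiplies by the stored numbers $1/\lambda_i\ge1$ and commits a relative error
of at most $3\epsilon_0$ in each entry. It thus returns $\hat z$ with
$\|\hat z-z\|\le\frac\epsilon4\|z\|$. The second loop returns $\hat x$ with
$\|\hat x-Q\hat z\|\le\frac\epsilon4\|\hat z\|$. Hence
\[
\|\hat x-M^{-1}\tilde y\|
\le\Big[\frac\epsilon4\Big(1+\frac\epsilon4\Big)+\frac\epsilon4\Big]\|z\|
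\le\epsilon\|M^{-1}\tilde y\| .
\]
Whenever $\|v'-v\|\le\epsilon\|v\|$, we can write $v'=(I+E)v$ with
$\|E\|\le\epsilon$, by taking $E=(v'-v)v^T/\|v\|^2$, or $E=0$ if $v=0$. We do
this for both $\tilde y$ and $\hat x$.

The constants are computed once, for $\cO(n(n+d))$ pairs $(r,a)$.
By~\eqref{eq:J}, the characteristic polynomial of $(a+2)J_I$ has integer
coefficients whose bit length is polynomial in $n$ and $d$. Sturm sequences and
bisection then give each $\lfloor\theta_j\rfloor$ exactly, which fixes the
blocks, and give each $\theta_j$ to any prescribed number of bits in polynomial
time. The three-term recurrence, started at one, gives eigenvectors whose
entries are polynomials in $\theta_j$ and whose norms are at least one. Every
constant in the circuits is a polynomial of polynomially bounded degree in
these data, in roots of unity, and in the reciprocals of those norms, of
$\theta'_i-c$ and of $\omega(\xi_i)$. All these divisors have modulus at least
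$(2/3)^P$, and the constructions above evaluate the constants in polynomially
many operations. Polynomially many guard bits therefore suffice for the
absolute accuracy that~\eqref{eq:round} requires. This completes the proof of
our second main result.

\begin{theorem}\label{thm:stable}
Let $n,d\ge1$, $0<\epsilon\le1/4$ and $w=\log((n+d)/\epsilon)$. After a
start-up taking time polynomial in $n$, $d$ and $w$, Algorithm~\ref{alg:solve}
can be carried out in
\[
\cO\big(N\log N\log^3(n+1)\big)
\]
floating-point operations at a precision of $\cO(w)$ bits, in such a way that
for every floating-point vector $y$ the result satisfies
\begin{equation}\label{eq:mult}
\hat x=(I+E_1)\,M^{-1}(I+E_2)\,y,\qquad\|E_1\|,\|E_2\|\le\epsilon .
\end{equation}
The implied constants are independent of $n$, $d$ and $\epsilon$.
\end{theorem}

With fast integer multiplication, the arithmetic on significands takes
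$Nw\log^{\cO(1)}(Nw)$ bit operations per solve. This is within logarithmic
factors of the $N\log(1/\epsilon)$ bits needed to write down $N$ numbers to
accuracy $\epsilon$. An $\cO(n^{d+1})$ method at the same precision takes a
factor $n^{1-o(1)}$ more operations for fixed $d$.

Errors of the multiplicative form~\eqref{eq:mult} are familiar from solvers
based on rank-revealing decompositions~\cite{dm}, and they imply more than
backward stability. Let $x=M^{-1}y$. We may rewrite~\eqref{eq:mult} in three
ways:
\begin{gather*}
(I+E_2)^{-1}M(I+E_1)^{-1}\hat x=y,\\
M^{1/2}\hat x=(I+M^{1/2}E_1M^{-1/2})(I+M^{-1/2}E_2M^{1/2})M^{1/2}x,\\
\hat x-x=E_1x+(I+E_1)M^{-1}E_2y .
\end{gather*}
The matrix in the first line differs from $M$ by at most
$((1-\epsilon)^{-2}-1)\|M\|\le4\epsilon\|M\|$. Both perturbations in the second
have norm at most $\epsilon\sqrt\kappa$. The third gives
$\|\hat x-x\|\le3\epsilon\|y\|/\lambda_n$. If $\Pi$ is the orthogonal projector
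onto the eigenspace of $\lambda_n$, we also have
$\|x\|\ge\|\Pi y\|/\lambda_n$. Therefore:

\begin{corollary}
The computed solution in Theorem~\ref{thm:stable} satisfies
\begin{enumerate}
\item[(i)] $(M+\Delta M)\hat x=y$ for some $\Delta M$ with
$\|\Delta M\|\le4\epsilon\|M\|$;
\item[(ii)] $\|\hat x-x\|_M\le(2\epsilon\sqrt\kappa+\epsilon^2\kappa)\|x\|_M$;
\item[(iii)] $\|\hat x-x\|\le3\epsilon\,\dfrac{\|y\|}{\|\Pi y\|}\,\|x\|$
whenever $\Pi y\ne0$.
\end{enumerate}
\end{corollary}

None of these bounds requires $\epsilon\kappa<1$. Allen and Kirby~\cite{ak}
showed that $\sqrt\kappa$ is the condition number when the data are measured in
the Euclidean norm and the solution in $L^2$. Part (ii) says that the algorithm
attains this level of error, up to a constant, whenever
$\epsilon\sqrt\kappa\le1$. A backward error bound alone would give only
$\epsilon\kappa$.

Part (iii) does not involve $\kappa$ at all. The range of $\Pi$ has dimension
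$Nd/(n+d)$, so $\|\Pi y\|^2/\|y\|^2$ has mean $d/(n+d)$ over uniformly random
directions $y$. For the moments of a smooth function, however, $\Pi y$ is tiny,
and (ii) is the relevant bound.

\section{Conclusions and Future Work}
The Bernstein mass matrix on a simplex can be inverted onto a vector within the
$\cO(N\log N)$ operation count of the classical FFT, uniformly in the degree
and the dimension. Three more logarithmic factors buy backward stability at
every tolerance. As a result, a full DG function evaluation in the Bernstein
basis has quasi-linear arithmetic cost.

These results are asymptotic, and we report no computations. The constants in
Theorem~\ref{thm:stable}, including the one in the word length, are not
optimized. At the degrees now in use, Algorithm~\ref{alg:solve} with dense
orthogonal blocks is probably the better choice, and experiments are needed to
locate the crossover. Three theoretical questions also remain. We have treated
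the flux terms only in exact arithmetic, and they deserve a rounding error
analysis. The start-up for the stable solver is polynomial and might be made
quasi-linear. Finally, we do not know whether $M^{-1}$ can be applied in
$\cO(N)$ operations.

\begin{thebibliography}{99}
\bibitem{aad} M.~Ainsworth, G.~Andriamaro and O.~Davydov,
\emph{Bernstein--B\'ezier finite elements of arbitrary order and optimal
assembly procedures}, SIAM J. Sci. Comput., 33 (2011), pp.~3087--3109.

\bibitem{ak} L.~Allen and R.~C. Kirby, \emph{Structured inversion of the
Bernstein mass matrix}, SIAM J. Matrix Anal. Appl., 41 (2020), pp.~413--431.

\bibitem{bls} A.~Bostan, G.~Lecerf and \'E.~Schost, \emph{Tellegen's principle
into practice}, in Proc. ISSAC, 2003, pp.~37--44.

\bibitem{bss} A.~Bostan, B.~Salvy and \'E.~Schost, \emph{Power series
composition and change of basis}, in Proc. ISSAC, 2008; arXiv:0804.2337.

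\bibitem{cw} J.~Chan and T.~Warburton, \emph{GPU-accelerated
Bernstein--B\'ezier discontinuous Galerkin methods for wave problems}, SIAM J.
Sci. Comput., 39 (2017), pp.~A628--A654.

\bibitem{cuppen} J.~J.~M. Cuppen, \emph{A divide and conquer method for the
symmetric tridiagonal eigenproblem}, Numer. Math., 36 (1981), pp.~177--195.

\bibitem{derriennic} M.-M. Derriennic, \emph{On multivariate approximation by
Bernstein-type polynomials}, J. Approx. Theory, 45 (1985), pp.~155--166.

\bibitem{dm} F.~M. Dopico and J.~M. Molera, \emph{Accurate solution of
structured linear systems via rank-revealing decompositions}, IMA J. Numer.
Anal., 32 (2012), pp.~1096--1116.

\bibitem{dubiner} M.~Dubiner, \emph{Spectral methods on triangles and other
domains}, J. Sci. Comput., 6 (1991), pp.~345--390.

\bibitem{gr} L.~Greengard and V.~Rokhlin, \emph{A fast algorithm for particle
simulations}, J. Comput. Phys., 73 (1987), pp.~325--348.

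\bibitem{ge} M.~Gu and S.~C. Eisenstat, \emph{A divide-and-conquer algorithm
for the symmetric tridiagonal eigenproblem}, SIAM J. Matrix Anal. Appl., 16
(1995), pp.~172--191.

\bibitem{gc} K.~Guo and J.~Chan, \emph{Bernstein--B\'ezier weight-adjusted
discontinuous Galerkin methods for wave propagation in heterogeneous media},
J. Comput. Phys., 400 (2020); arXiv:1808.08645.

\bibitem{higham} N.~J. Higham, \emph{Accuracy and Stability of Numerical
Algorithms}, 2nd ed., SIAM, 2002.

\bibitem{km} S.~Karlin and J.~McGregor, \emph{Linear growth models with many
types and multidimensional Hahn polynomials}, in Theory and Application of
Special Functions, Academic Press, 1975, pp.~261--288.

\bibitem{kirby11} R.~C. Kirby, \emph{Fast simplicial finite element algorithms
using Bernstein polynomials}, Numer. Math., 117 (2011), pp.~631--652.

\bibitem{kirby15} R.~C. Kirby, \emph{Efficient discontinuous Galerkin finite
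element methods via Bernstein polynomials}, arXiv:1504.03990, 2015. See also
\emph{Fast inversion of the simplicial Bernstein mass matrix}, Numer. Math.,
135 (2017), pp.~73--95.

\bibitem{moroz} G.~Moroz, \emph{New data structure for univariate polynomial
approximation and applications to root isolation, numerical multipoint
evaluation, and other problems}, in Proc. FOCS, 2021; arXiv:2106.02505.

\bibitem{dft} OpenAI, \emph{An explicit power saving for the exact discrete
Fourier transform}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{prt} V.~Y. Pan, J.~H. Reif and S.~R. Tate, \emph{The power of
combining the techniques of algebraic and numerical computing: improved
approximate multipoint polynomial evaluation and improved multipole
algorithms}, in Proc. FOCS, 1992, pp.~703--713.

\bibitem{slevinsky} R.~M. Slevinsky, \emph{Conquering the pre-computation in
two-dimensional harmonic polynomial transforms}, arXiv:1711.07866, 2017.

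\bibitem{szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American
Mathematical Society, 1975.

\bibitem{tygert} M.~Tygert, \emph{Recurrence relations and fast algorithms},
Appl. Comput. Harmon. Anal., 28 (2010), pp.~121--128; arXiv:cs/0609081.

\bibitem{waldron} S.~Waldron, \emph{On the Bernstein--B\'ezier form of Jacobi
polynomials on a simplex}, J. Approx. Theory, 140 (2006), pp.~86--99.
\end{thebibliography}
\end{document}
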